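# A short proof of the Benhamou–Goldberg theorem on simple $P_\lambda$-points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benhamou and Goldberg proved that if a regular uncountable cardinal $\kappa$ carries a simple $P_\lambda$-point, then the bounding, dominating, splitting, reaping and ultrafilter numbers at $\kappa$ all equal $\lambda$. We give a one-page proof from the definitions. A descending-ordinals argument turns the generating sequence of the ultrafilter directly into a scale in ${}^\kappa\kappa$. The same argument proves their theorem on simple pseudo-$P_\lambda$-points.

## 1. Introduction

Throughout, $\kappa$ is a regular uncountable cardinal. We write $\subseteq^*$ for inclusion and $\le^*$ for the pointwise order on ${}^\kappa\kappa$, both modulo bounded subsets of $\kappa$. A set $S$ *splits* $X$ if $X\cap S$ and $X\setminus S$ are both unbounded. An ultrafilter $U$ on $\kappa$ is *uniform* if its members are unbounded. A *base* for $U$ is a family $\mathcal B\subseteq U$ such that for every $X\in U$ there is $Y\in\mathcal B$ with $Y\subseteq^*X$.

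- $\mathfrak b_\kappa$ and $\mathfrak d_\kappa$ are the least sizes of an unbounded and of a dominating (that is, cofinal) family in $({}^\kappa\kappa,\le^*)$. Dominating families are unbounded, so $\mathfrak b_\kappa\le\mathfrak d_\kappa$.
- $\mathfrak s_\kappa$ is the least size of a *splitting* family: a family of sets such that every unbounded subset of $\kappa$ is split by one of them.
- $\mathfrak r_\kappa$ is the least size of an *unsplittable* family: a family of unbounded subsets of $\kappa$ such that no single set splits them all.
- $\mathfrak u_\kappa$ is the least size of a base for a uniform ultrafilter on $\kappa$, and $\mathfrak u_\kappa^{com}$ is the least size of a base for a $\kappa$-complete uniform ultrafilter on $\kappa$.

A *simple $P_\lambda$-point* is a uniform ultrafilter with a $\subseteq^*$-decreasing base $\langle X_i:i<\lambda\rangle$.

**Theorem 1** (Benhamou–Goldberg [1, Theorem 1.1]). *Suppose that $\kappa<\lambda$ are regular uncountable cardinals and there is a simple $P_\lambda$-point on $\kappa$. Then*
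$$\mathfrak u_\kappa=\mathfrak u^{com}_\kappa=\mathfrak b_\kappa=\mathfrak d_\kappa=\mathfrak s_\kappa=\mathfrak r_\kappa=\lambda .$$
*In particular, if $\mu\ne\lambda$ is regular, there is no simple $P_\mu$-point on $\kappa$.*

### Previous work

Brooke-Taylor, Fischer, Friedman and Montoya [4] obtained equalities of this kind in a particular forcing extension. Benhamou and Goldberg showed that the existence of the ultrafilter alone implies those in Theorem 1. Their proof, the only one I know of, has four stages.

1. Characterize $\mathfrak b_\kappa$ and $\mathfrak d_\kappa$ in terms of the club filter.
2. Project the ultrafilter to a normal measure, and transfer its character and depth using the Rudin–Keisler and Tukey orders.
3. Take closures of measure-one sets to compare the normal measure with the club filter.
4. Apply the Raghavan–Shelah inequalities $\mathfrak s_\kappa\le\mathfrak b_\kappa$ [7] and, for $\kappa\ge\beth_\omega$, $\mathfrak d_\kappa\le\mathfrak r_\kappa$ [8]. The proof of the latter uses Shelah's revised GCH theorem.

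### What is new

The contribution of this note is the proof. Stages 1–3 are replaced by the single short Lemma 2. It yields one function $h$ such that the functions
$$f_i(\alpha)=\min\{\beta\in X_i:\beta\ge h(\alpha)\}\qquad(i<\lambda)$$
form a scale, that is, a cofinal $\le^*$-chain. No normal measure, ultrapower, projection of ultrafilters or club characterization is needed.

For stage 4, the classical inequalities $\mathfrak s_\kappa\le\mathfrak d_\kappa$ and $\mathfrak b_\kappa\le\mathfrak r_\kappa$ suffice. They are used in this way for a particular model in [1, §2.2]. We include their proof, so Section 2 relies on no cited result.

The "next element" functions and alternating intervals used below are standard tools on $\omega$; see [2, §3] and [3]. The descent in Lemma 2 is a relative of the least-function argument of Kanamori and Ketonen, which is reproduced in [1, §2.1]. Related diagonalizations at uncountable cardinals appear in [5, 6, 8]. The consistency-strength results of [1] are separate from Theorem 1 and are not treated here.

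## 2. The proof

"Increasing" means strictly increasing. As $\kappa$ is regular, every function in ${}^\kappa\kappa$ lies pointwise below an increasing one. For unbounded $X\subseteq\kappa$, put
$$N_X(\alpha)=\min\{\beta\in X:\beta\ge\alpha\}.$$
An increasing $h\in{}^\kappa\kappa$ satisfies $h(\alpha)\ge\alpha$ for all $\alpha$. So for such $h$ and unbounded $X,Y$,
$$Y\subseteq^*X\quad\Longrightarrow\quad N_X\circ h\le^*N_Y\circ h. \tag{1}$$

**Lemma 2.** *Let $U$ be a uniform ultrafilter on $\kappa$ in which any countably many members have a common point. Then there is an increasing $h\in{}^\kappa\kappa$ such that $\{N_X\circ h:X\in U\}$ is dominating.*

*Proof.* Suppose not. Then we can recursively choose increasing functions $h_0,h_1,\dots$ such that $h_{n+1}\not\le^*N_X\circ h_n$ for all $X\in U$. Let
$$G_n=\{\beta<\kappa:\ h_n(\alpha)\le\beta<h_{n+1}(\alpha)\text{ for some }\alpha<\kappa\}.$$
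For each $X\in U$ there is $\alpha$ with $N_X(h_n(\alpha))<h_{n+1}(\alpha)$, and then $N_X(h_n(\alpha))\in X\cap G_n$. Thus $G_n$ meets every member of $U$, so $G_n\in U$.

Take $\beta\in\bigcap_nG_n$, and let $\alpha_n$ witness that $\beta\in G_n$. For every $n$,
$$h_{n+1}(\alpha_{n+1})\le\beta<h_{n+1}(\alpha_n).$$
Hence $\alpha_0>\alpha_1>\alpha_2>\cdots$, a contradiction. ∎

**Lemma 3** (classical). *$\mathfrak s_\kappa\le\mathfrak d_\kappa$ and $\mathfrak b_\kappa\le\mathfrak r_\kappa$.*

*Proof.* Given $g\in{}^\kappa\kappa$, choose an increasing sequence $\langle c_\xi:\xi<\kappa\rangle$ in $\kappa$ with $c_{\xi+1}>g(c_\xi)$. Let $S_g$ be the union of the intervals $[c_\xi,c_{\xi+1})$ with $\xi$ even. If $N_X\le^*g$, then $X$ meets $[c_\xi,c_{\xi+1})$ for all sufficiently large $\xi$, so $S_g$ splits $X$.

Therefore, if $D$ is dominating, then $\{S_g:g\in D\}$ is splitting. If $\mathcal R$ is unsplittable, then $\{N_X:X\in\mathcal R\}$ is unbounded. ∎

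*Proof of Theorem 1.* Let $\langle X_i:i<\lambda\rangle$ be a $\subseteq^*$-decreasing base for a uniform ultrafilter $U$. Since $\lambda$ is regular,
$$\text{any fewer than $\lambda$ members of $U$ have some $X_i$ as a common $\subseteq^*$-lower bound.} \tag{2}$$
In particular, as $\kappa<\lambda$ and $\kappa$ is regular, any fewer than $\kappa$ members of $U$ contain a common tail of some $X_i$. So $U$ is $\kappa$-complete.

Take $h$ from Lemma 2 and put $f_i=N_{X_i}\circ h$. By (1), the family $\{f_i:i<\lambda\}$ is dominating, and $f_i\le^*f_j$ whenever $i<j$. Since $\lambda$ is regular, any fewer than $\lambda$ functions are bounded by a single $f_i$. Hence
$$\lambda\le\mathfrak b_\kappa\le\mathfrak d_\kappa\le\lambda .$$

Given fewer than $\lambda$ subsets of $\kappa$, replace each by its complement if necessary, so that it belongs to $U$. By (2), some $X_i$ is split by none of them. With Lemma 3, this gives
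$$\lambda\le\mathfrak s_\kappa\le\mathfrak d_\kappa=\lambda .$$

A base for a uniform ultrafilter is unsplittable, since for each $S\subseteq\kappa$ some member of the base is almost contained in $S$ or in $\kappa\setminus S$. Lemma 3 and the $\kappa$-completeness of $U$ now give
$$\lambda=\mathfrak b_\kappa\le\mathfrak r_\kappa\le\mathfrak u_\kappa\le\mathfrak u_\kappa^{com}\le\lambda .$$

Finally, suppose that $\mu$ is regular and there is a simple $P_\mu$-point on $\kappa$. Then $\mu\ge\mathfrak u_\kappa=\lambda>\kappa$. So the equalities just proved apply to $\mu$ as well, and $\mu=\mathfrak u_\kappa=\lambda$. ∎

## 3. Two further uses of the argument

Nothing in this section is needed for Theorem 1.

### Simple pseudo-$P_\lambda$-points

Let $U$ be a uniform ultrafilter on $\kappa$. A *$\pi$-base* for $U$ is defined like a base, except that its members may be arbitrary unbounded subsets of $\kappa$. Let $\pi\mathfrak{ch}(U)$ be the least size of a $\pi$-base for $U$, and let $\pi\mathfrak u_\kappa$ be the minimum of $\pi\mathfrak{ch}(U)$ over all uniform $U$.

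A *pseudo-intersection* of a family is an unbounded set almost contained in each of its members. Let $\pi\mathfrak p(U)$ be the least size of a subfamily of $U$ with no pseudo-intersection. The ultrafilter $U$ is a *simple pseudo-$P_\lambda$-point* if $\pi\mathfrak p(U)=\pi\mathfrak{ch}(U)=\lambda$.

**Theorem 4** (Benhamou–Goldberg [1, Theorem 1.4]). *If there is a simple pseudo-$P_\lambda$-point $U$ on $\kappa$, then*
$$\pi\mathfrak u_\kappa=\mathfrak b_\kappa=\mathfrak d_\kappa=\mathfrak s_\kappa=\mathfrak r_\kappa=\lambda .$$

*Proof.* Countably many functions in ${}^\kappa\kappa$ are bounded by their pointwise supremum, and every $\pi$-base is unsplittable. So by Lemma 3,
$$\omega<\mathfrak b_\kappa\le\mathfrak r_\kappa\le\pi\mathfrak u_\kappa\le\lambda. \tag{3}$$
Thus any countably many members of $U$ have a pseudo-intersection, and hence a common point. Take $h$ from Lemma 2.

If $\mathcal B$ is a $\pi$-base for $U$, then $\{N_Y\circ h:Y\in\mathcal B\}$ is dominating by (1). So $\mathfrak d_\kappa\le\lambda$.

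Given fewer than $\lambda$ functions $g$, choose $X_g\in U$ with $g\le^*N_{X_g}\circ h$, and let $Y$ be a pseudo-intersection of the sets $X_g$. By (1), $N_Y\circ h$ bounds all the given functions. So $\lambda\le\mathfrak b_\kappa$.

Given fewer than $\lambda$ subsets of $\kappa$, we may assume, by taking complements, that they lie in $U$. None of them splits a pseudo-intersection of the family. So $\lambda\le\mathfrak s_\kappa$.

The theorem follows from these three bounds, (3), and $\mathfrak b_\kappa,\mathfrak s_\kappa\le\mathfrak d_\kappa$. ∎

### The inequality $\mathfrak s_\kappa\le\mathfrak b_\kappa$

The descent in Lemma 2 also proves one of the results that the original proof quotes.

**Theorem 5** (Raghavan–Shelah [7]). *For every regular uncountable $\kappa$, we have $\mathfrak s_\kappa\le\mathfrak b_\kappa$.*

*Proof.* Let $F$ be an unbounded family of increasing functions with $|F|=\mathfrak b_\kappa$. We show that the sets
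$$G(h,g)=\{\beta<\kappa:h(\alpha)\le\beta<g(\alpha)\text{ for some }\alpha<\kappa\}\qquad(h,g\in F)$$
form a splitting family.

Given an unbounded $X\subseteq\kappa$, recursively choose $h_n\in F$ with $h_{n+1}\not\le^*N_X\circ h_n$, and put $G_n=G(h_n,h_{n+1})$. Each $X\cap G_n$ is unbounded, since it contains the ordinal $N_X(h_n(\alpha))\ge\alpha$ for unboundedly many $\alpha$. By the last paragraph of the proof of Lemma 2, $\bigcap_nG_n=\emptyset$. As $\operatorname{cf}(\kappa)>\omega$, some $X\setminus G_n$ is unbounded, and this $G_n$ splits $X$. ∎
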